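\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\fix}{fix}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\identity}{\textnormal{id}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
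\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\title[Decomposing scalar extensions]{Decomposing scalar extensions of quiver representations over $\mathbb{F}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an indecomposable quiver representation over $\bF_1$. We attach to $V$ a transitive permutation group and show that, over every field $K$, the scalar extension $V^K$ decomposes exactly as the permutation module does. In particular $V^K$ is indecomposable if and only if an explicit integer $\delta(V)$ vanishes in $K$. Kleinau's characterisation of absolutely indecomposable representations is the case $\delta(V)=0$. We also decide when two scalar extensions are isomorphic and when a scalar extension is stable, count the absolutely indecomposable representations, and characterise finite nice length.
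\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Many familiar quiver representations, among them string modules and permutation modules, can be written down using only partial permutation matrices. Szczesny's representations over $\bF_1$ \cite{Szczesny} retain just this combinatorial data. Following Jun and Sistko \cite{JS1,JS2}, such a representation $V$ of a quiver $Q$ is drawn as a coloured graph, its coefficient quiver $\Gamma_V$. Reading the matrices over a field $K$ gives the scalar extension $V^K$.

The scalar extension of an indecomposable representation may decompose. One calls $V$ absolutely indecomposable if $V^K$ is indecomposable for every $K$. Kleinau \cite[Theorem 1.1]{Kleinau} proved that, for indecomposable $V$, this holds if and only if $V^\bC$ is indecomposable, and if and only if $\Gamma_{V\otimes V}$ has only one so-called covering component. When the criterion fails, it does not say over which fields $V$ decomposes, nor what the summands are. The aim of this paper is to answer both questions.

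Identify two vertices of $\Gamma_V$ if they start walks with the same sequences of colours and directions. For indecomposable $V$ this gives a covering $\Gamma_V\to P$ of some degree $d$. Its monodromy group $G$ acts transitively on a fibre $X$. Every $KG$-module $L$ is a local system on $P$, and pushing it forward to $Q$ gives a representation $B(P,L)$. Our main result is the following.

\begin{Theorem}\label{intro:decomposition}
Let $V$ be an indecomposable representation of $Q$ over $\bF_1$ and let $K$ be any field. Write $K[X]\cong\bigoplus_j L_j^{m_j}$ with pairwise non-isomorphic indecomposable $KG$-modules $L_j$. Then
\[V^K\cong\bigoplus_j B(P,L_j)^{m_j},\]
and the $B(P,L_j)$ are indecomposable and pairwise non-isomorphic. Moreover $\End_{KQ}(V^K)$ is the direct sum of a subalgebra isomorphic to $\End_{KG}(K[X])$ and a nilpotent ideal.
\end{Theorem}

Each covering component $C$ has a degree and defines an endomorphism $\mathbf{b}^C$ of $V^K$. From these data we compute an integer $\delta(V)$ and obtain a criterion for each individual field.

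\begin{Theorem}\label{intro:criterion}
Let $V$ be indecomposable and let $K$ be any field. The following are equivalent:
\begin{enumerate}
\item $V^K$ is indecomposable,
\item the $KG$-module $K[X]$ is indecomposable,
\item $\mathbf{b}^C-\deg(C)\,\identity$ is nilpotent on $V^K$ for every covering component $C$,
\item $\delta(V)=0$ in $K$.
\end{enumerate}
The integer $\delta(V)$ is zero if and only if $d=1$. Otherwise its prime factors divide $d$.
\end{Theorem}

Kleinau's theorem follows, with $\bC$ replaced by any field whose characteristic does not divide $d$. In the remaining characteristics there are true exceptions, and every finite set of primes occurs as the set of exceptions. The condition $d=1$ can be tested in time $O(m\log m)$, where $m$ is the number of arrows of $\Gamma_V$. The test in \cite{Kleinau} takes time $O(m^2)$.

The same method decides when $V^K\cong W^K$ (Theorem \ref{dec:iso}). It also yields a product formula for the number of absolutely indecomposable representations over $\bF_1$ (Theorem \ref{abs:count}), which plays the role of Hua's formula \cite{Hua} for Kac polynomials. With an additional averaging argument we obtain a version of the criterion for stability in the sense of King \cite{King}.

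\begin{Theorem}\label{intro:stable}
Let $V$ be a representation over $\bF_1$, let $K$ be any field and let $\theta\in\bR^{Q_0}$. Then $V^K$ is $\theta$-semistable if and only if $V$ is. It is $\theta$-stable if and only if $V$ is $\theta$-stable and absolutely indecomposable.
\end{Theorem}

Finally, Kleinau showed that an indecomposable representation of finite nice length is absolutely indecomposable, but not conversely \cite[Section 7]{Kleinau}. Theorem \ref{nice:theorem} replaces this necessary condition for finite nice length by one that is also sufficient.

Several ingredients come from earlier work. The quotient $P$, its relation to the product graph and its computation by automaton minimisation appear in the work of Silva and Weil \cite{SW} on commensurators in free groups. If $P$ is a tree or a cycle, the $B(P,L)$ are the tree and band modules of Crawley-Boevey \cite{CB} and Krause \cite{Krause}. Our key step orders the vertices of arbitrary coefficient quivers so that all homomorphisms become triangular. It extends the order on strings used by Gelfand--Ponomarev \cite{GP} and Butler--Ringel \cite{BR}. If the transposed matrices are also required to act, the reduction to groups is classical in the theory of inverse semigroups, see \cite{Steinberg}. The point here is that forgetting the transposes creates no new direct summands and no new isomorphisms between representations.

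Section 2 fixes notation and section 3 constructs $P$. Section 4 proves the triangularity of homomorphisms, which section 5 applies to decompositions and isomorphisms. Section 6 contains the proof of Theorem \ref{intro:criterion} and the counting formula. The last two sections treat stability and finite nice length.

\section{Coefficient quivers and local systems}
We use the conventions of \cite{JS2,Kleinau}. All quivers are finite, all representations are finite dimensional, and connected quivers are non-empty. We fix a quiver $Q$ and write $\bL_2$ for the quiver with one vertex and two loops $a,b$.

\begin{Definition}
A \textit{representation} $V$ of $Q$ over $\bF_1$ consists of finite pointed sets $V_i$ for $i\in Q_0$ and pointed maps $V_\alpha\colon V_{s(\alpha)}\to V_{t(\alpha)}$ for $\alpha\in Q_1$ that are injective outside the preimage of $0$. Its \textit{scalar extension} $V^K$ has the non-zero elements of the $V_i$ as a basis, and its maps are the linear extensions of the $V_\alpha$.
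\end{Definition}

\begin{Definition}
A \textit{winding} is a morphism of quivers $c\colon\Gamma\to Q$ such that distinct arrows with the same image have distinct sources and distinct targets. We call the image of a vertex or arrow its \textit{colour}. The \textit{coefficient quiver} $\Gamma_V$ is the winding whose vertices are the non-zero elements of the $V_i$, with an arrow $v\to V_\alpha(v)$ of colour $\alpha$ whenever $V_\alpha(v)\neq0$.
\end{Definition}

Every winding is a coefficient quiver. Isomorphisms of representations are isomorphisms of quivers over $Q$, and direct sums are disjoint unions. Thus $V$ is indecomposable when $\Gamma_V$ is connected. Subrepresentations correspond to sets of vertices that are closed under successors.

\begin{Definition}
A \textit{local system} on $\Gamma$ is a representation $L$ of the quiver $\Gamma$ over $K$ in which all arrows act invertibly. Its \textit{push-forward} along a winding $c$ is the representation $c_*L$ of $Q$ with
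\[(c_*L)_i=\bigoplus_{c(v)=i}L_v,\qquad (c_*L)_\alpha=\sum_{c(a)=\alpha}L_a.\]
\end{Definition}

If $\Gamma$ is connected and $o$ is a vertex, then $L\mapsto L_o$ is an equivalence from local systems to finite dimensional modules over the group algebra of $\pi_1(\Gamma,o)$. This group is free of rank $|\Gamma_1|-|\Gamma_0|+1$. We identify the two categories.

\section{The base of a winding}
For Stallings graphs of subgroups, the construction in this section is due to Silva and Weil \cite{SW}. We give the short proofs for general windings.

\begin{Definition}
The \textit{letters} are the symbols $\alpha$ and $\alpha^-$ for $\alpha\in Q_1$. Let $v$ be a vertex of a winding. We write $\alpha v$ for the target of the arrow of colour $\alpha$ starting at $v$, and $\alpha^-v$ for the source of the arrow of colour $\alpha$ ending at $v$, if these arrows exist. A possibly empty word $u=x_k\dots x_1$ in the letters is \textit{readable} at $v$ if $uv=x_k(\dots(x_1v))$ is defined. The \textit{type} $\tp(v)$ consists of the colour of $v$ and the set of all words readable at $v$.
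\end{Definition}

Types of vertices in different windings can be compared. A morphism $\rho\colon\Gamma\to\Gamma'$ of quivers over $Q$ between windings is a \textit{covering} if the same letters are readable at $v$ and at $\rho(v)$, for all $v$. This is the usual notion of a covering of graphs, except that we allow empty fibres.

\begin{Lemma}\label{base:types}
If a letter $x$ is readable at $v$, then $\tp(xv)$ depends only on $x$ and $\tp(v)$. Coverings preserve types.
\end{Lemma}
\begin{proof}
The colour of $xv$ is determined by $x$, and $u$ is readable at $xv$ exactly when $ux$ is readable at $v$. The second claim follows from $\rho(xv)=x\rho(v)$ by induction on the length of a word.
\end{proof}

\begin{Definition}
A winding is \textit{reduced} if distinct vertices have distinct types, and \textit{primitive} if it is reduced and connected. The \textit{base} $\overline\Gamma$ of a winding $\Gamma$ has the types occurring in $\Gamma$ as its vertices. It has one arrow $\tp(v)\to\tp(\alpha v)$ of colour $\alpha$ for each type $\tp(v)$ at which $\alpha$ is readable.
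\end{Definition}

\begin{Proposition}\label{base:base}
The base is a reduced winding and $\tp\colon\Gamma\to\overline\Gamma$ is a surjective covering. Two primitive windings that have a type in common are isomorphic, by a unique isomorphism.
\end{Proposition}
\begin{proof}
Lemma \ref{base:types} for $\alpha$ shows that the arrows are well defined. For $\alpha^-$ it shows that arrows with equal colour and target coincide. So $\overline\Gamma$ is a winding, and $\tp$ is a surjective covering by construction. Since coverings preserve types, $\overline\Gamma$ is reduced.

A reduced winding is isomorphic to its base, and the base depends only on the set of types that occur. In a connected winding, one type determines this set by Lemma \ref{base:types}. The isomorphism is unique because it preserves types.
\end{proof}

We choose one primitive winding $c_P\colon P\to Q$ from each isomorphism class, and a vertex $o_P$ in each. By the proposition, a disjoint union of finitely many distinct ones is reduced.

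\begin{Definition}
For a local system $L$ on $P$ we put $B(P,L)=(c_P)_*L$. For a representation $V$ over $\bF_1$ we let $X_P(V)$ be the set of vertices of $\Gamma_V$ of type $\tp(o_P)$. The group $\pi_1(P)=\pi_1(P,o_P)$ acts on $X_P(V)$ by lifting closed walks.

If $V$ is indecomposable, its base is a single primitive winding $P$ and the action on $X=X_P(V)$ is transitive. We call $d=|X|$ the \textit{degree} of $V$. The group $G$ of permutations of $X$ induced by $\pi_1(P)$ is its \textit{monodromy group}.
\end{Definition}

The degree divides the number of vertices and the number of arrows of each colour. It equals $1$ exactly when $\Gamma_V$ is primitive.

\begin{Example}\label{base:example}
Let $\sigma,\tau$ generate a transitive group of permutations of a finite set $X$. Define a nilpotent representation $V(\sigma,\tau)$ of $\bL_2$ on the vertex set $X\times\{1,2,3\}$ by
\[a(\xi,k)=(\xi,k+1)\ \ (k=1,2),\qquad b(\xi,1)=(\sigma\xi,2),\qquad b(\xi,2)=(\tau\xi,3).\]
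The type of $(\xi,k)$ depends only on $k$, and the base is $1\rightrightarrows2\rightrightarrows3$. The closed walks $a^-b$ and $a^-a^-ba$ at $1$ generate its fundamental group and act by $\sigma$ and $\tau$. So the monodromy group is $\langle\sigma,\tau\rangle$.
\end{Example}

\section{Morphisms between push-forwards}
Let $L$ and $L'$ be local systems on windings $c\colon\Gamma\to Q$ and $c'\colon\Gamma'\to Q$. A family $f$ of linear maps $(c_*L)_i\to(c'_*L')_i$ has blocks $f_{v,w}\colon L_v\to L'_w$, indexed by the pairs $v\in\Gamma_0$, $w\in\Gamma'_0$ of equal colour. We write $L_\alpha\colon L_v\to L_{\alpha v}$ for the map of the arrow $v\to\alpha v$. The first lemma is the block form of the computation in \cite[Section 4]{Kleinau}.

\begin{Lemma}\label{hom:blocks}
The family $f$ is a homomorphism if and only if the following hold for all pairs $v,w$ of equal colour and all $\alpha\in Q_1$.
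\begin{enumerate}[label=(\alph*)]
\item If $\alpha$ is readable at $v$ and at $w$, then $f_{\alpha v,\alpha w}L_\alpha=L'_\alpha f_{v,w}$.
\item If $\alpha$ is readable at $w$ but not at $v$, then $f_{v,w}=0$.
\item If $\alpha^-$ is readable at $v$ but not at $w$, then $f_{v,w}=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\alpha\colon i\to j$, let $v$ have colour $i$ and let $w'$ have colour $j$. The $(v,w')$-block of $f_j(c_*L)_\alpha$ is $f_{\alpha v,w'}L_\alpha$, or zero if $\alpha v$ is undefined. The same block of $(c'_*L')_\alpha f_i$ is $L'_\alpha f_{v,\alpha^-w'}$, or zero if $\alpha^-w'$ is undefined. If both vertices are defined, equality of the blocks is (a). If only $\alpha^-w'$ is defined, it is (b) for the pair $(v,\alpha^-w')$. If only $\alpha v$ is defined, it is (c) for the pair $(\alpha v,w')$.
\end{proof}

\begin{Definition}
List the non-empty words as $u_1,u_2,\dots$ in order of non-decreasing length. For a vertex $v$ put
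\[\varepsilon_k(v)=\begin{cases}-1&\text{if $u_k$ is readable at $v$ and its leftmost letter is some $\alpha$,}\\ 1&\text{if $u_k$ is readable at $v$ and its leftmost letter is some $\alpha^-$,}\\ 0&\text{if $u_k$ is not readable at $v$.}\end{cases}\]
Fix a total order on $Q_0$. We order types by comparing the sequences $(c(v),\varepsilon_1(v),\varepsilon_2(v),\dots)$ lexicographically.
\end{Definition}

These sequences determine the types, so the order is total. It does not depend on any winding.

\begin{Lemma}\label{hom:triangular}
If $f$ is a homomorphism and $f_{v,w}\neq0$, then $\tp(v)\leq\tp(w)$.
\end{Lemma}
\begin{proof}
Suppose the types differ. Let $u_k=xu$ be the first word that is readable at exactly one of $v$ and $w$, where $x$ is a letter. The shorter word $u$ is readable at one of them, hence at both. Since all arrows act invertibly, repeated use of (a) gives $f_{uv,uw}\neq0$.

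If $x=\alpha$, then (b) shows that $u_k$ is readable at $v$ and not at $w$. Hence $\varepsilon_k(v)=-1<0=\varepsilon_k(w)$. If $x=\alpha^-$, then (c) shows that $u_k$ is readable at $w$ and not at $v$. Hence $\varepsilon_k(v)=0<1=\varepsilon_k(w)$. All earlier entries of the two sequences agree.
\end{proof}

\begin{Theorem}\label{hom:theorem}
Let $c\colon\Gamma\to Q$ be a reduced winding and let $L,L'$ be local systems on $\Gamma$. For a homomorphism $f\colon c_*L\to c_*L'$ put $\Delta(f)=(f_{v,v})_{v\in\Gamma_0}$.
\begin{enumerate}
\item $\Delta(f)$ is a morphism $L\to L'$. The map $\Delta$ respects composition and satisfies $\Delta(c_*h)=h$.
\item $\End_{KQ}(c_*L)=c_*\End(L)\oplus\ker\Delta$, and $\ker\Delta$ is a nilpotent ideal.
\item $c_*L$ is indecomposable if and only if $L$ is.
\item $c_*L\cong c_*L'$ if and only if $L\cong L'$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Condition (a) with $v=w$ says that $\Delta(f)$ is a morphism, and $\Delta(c_*h)=h$ is clear. For composable $f$ and $g$ we have $(gf)_{v,v}=\sum_w g_{w,v}f_{v,w}$. By Lemma \ref{hom:triangular} a non-zero term requires $\tp(v)\leq\tp(w)\leq\tp(v)$. As $\Gamma$ is reduced, this forces $w=v$. This proves (i) and the decomposition in (ii).

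Every non-zero block of an element of $\ker\Delta$ strictly increases the type. So a product of $|\Gamma_0|$ such elements is zero, which completes (ii). An algebra is local if and only if its quotient by a nilpotent ideal is local, which gives (iii). Finally $\Delta$ and $c_*$ both send isomorphisms to isomorphisms, which gives (iv).
\end{proof}

\begin{Corollary}\label{hom:bands}
Let $P$ run through the primitive windings and let $L$ run through the indecomposable $K\pi_1(P)$-modules up to isomorphism. Then the $B(P,L)$ are indecomposable and pairwise non-isomorphic.
\end{Corollary}
\begin{proof}
Apply the theorem to $P$. For $P\neq P'$ apply it to $P\sqcup P'$, extending the local systems by zero.
\end{proof}

\section{Decompositions and isomorphisms}
Let $V$ be a representation over $\bF_1$. To each vertex of the base of $\Gamma_V$ attach the subspace of $V^K$ spanned by the vertices of that type. An arrow of the base maps the vertices of one type bijectively onto those of another. We therefore obtain a local system $L(V)$ whose push-forward is $V^K$. On the component $P$ of the base, $L(V)$ is the permutation module $K[X_P(V)]$. Hence
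\begin{equation}\label{dec:formula}
V^K=\bigoplus_P B(P,K[X_P(V)]).
\end{equation}

\begin{proof}[Proof of Theorem \ref{intro:decomposition}]
For indecomposable $V$, formula \eqref{dec:formula} reads $V^K=B(P,K[X])$. The group $\pi_1(P)$ acts through $G$, so direct summands and homomorphisms are the same for both groups. Since push-forward is additive, the decomposition follows from Corollary \ref{hom:bands}. The statement on endomorphisms is Theorem \ref{hom:theorem}(ii).
\end{proof}

For example, the indecomposable summands of $V^\bC$ correspond to the irreducible constituents $\chi$ of the permutation character, with the same multiplicities. The summand of $\chi$ has dimension vector $\frac{\chi(1)}{d}\udim V$.

For $i\in Q_0$ and a word $u$, let $\fix_V(i,u)$ be the number of vertices $v$ of colour $i$ in $\Gamma_V$ with $uv=v$.

\begin{Theorem}\label{dec:iso}
Let $V$ and $W$ be any representations over $\bF_1$ and let $K$ be a field.
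\begin{enumerate}
\item $V^K\cong W^K$ if and only if $K[X_P(V)]\cong K[X_P(W)]$ as $K\pi_1(P)$-modules for every primitive $P$.
\item If $\Gamma_V$ is primitive and $V^K\cong W^K$, then $V\cong W$.
\item If $K$ has characteristic $0$, then $V^K\cong W^K$ if and only if $\fix_V=\fix_W$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Regard $L(V)$ and $L(W)$ as local systems on the base of $\Gamma_V\sqcup\Gamma_W$. Then (i) is Theorem \ref{hom:theorem}(iv). In the situation of (ii), the set $X_P(W)$ has one element for $P\cong\Gamma_V$ and is empty for all other $P$. So $\Gamma_W$ is a covering of $\Gamma_V$ of degree $1$.

For (iii), let $\alpha^-$ act on $V^K$ by the transpose of $V_\alpha$. This makes $V^K$ a representation of the double quiver of $Q$, and the values of $\fix_V$ are the traces of its paths. The transpose of $V_\alpha$ is the sum of the inverses of the maps $L(V)_a$ over the arrows $a$ of colour $\alpha$. Hence the push-forward of an isomorphism $L(V)\to L(W)$ commutes with the transposes. If $V^K\cong W^K$, such an isomorphism exists and so $\fix_V=\fix_W$.

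Conversely, $V^\bQ$ and $W^\bQ$ are semisimple over the double quiver, since the orthogonal complement of a subrepresentation is again one. In characteristic $0$ a finite dimensional semisimple module is determined by its traces. So $\fix_V=\fix_W$ implies $V^\bQ\cong W^\bQ$, and then $V^K\cong W^K$.
\end{proof}

\begin{Example}
Part (ii) fails for general indecomposable representations. The group $\mathrm{GL}_3(\bF_2)$ has two generators. Its actions on the points and on the lines of the Fano plane form a classical Gassmann pair: they are not isomorphic but have the same character. Example \ref{base:example} turns them into non-isomorphic indecomposable representations $V,W$ with $V^\bC\cong W^\bC$.
\end{Example}

\section{Absolutely indecomposable representations}
Let $V$ be indecomposable, with base $P$, degree $d$ and monodromy group $G$ acting on $X$. We first recall the covering components of \cite[Section 5]{Kleinau}.

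\begin{Definition}
The vertices and arrows of the winding $\Gamma_{V\otimes V}$ are the pairs of vertices, respectively arrows, of $\Gamma_V$ of equal colour. A connected component $C$ is a \textit{covering component} if both projections $C\to\Gamma_V$ are coverings. They then have the same degree $\deg(C)=|C_0|/|(\Gamma_V)_0|$. We define $\mathbf{b}^C(v)=\sum_{(v,w)\in C_0}w$.
\end{Definition}

\begin{Lemma}\label{abs:orbits}
The map $C\mapsto C_0\cap(X\times X)$ is a bijection from the covering components to the orbits of $G$ on $X\times X$. The map $\mathbf{b}^C$ is the push-forward of the endomorphism of $K[X]$ given by the $0$-$1$ matrix $A_C$ of this orbit.
\end{Lemma}
\begin{proof}
Coverings preserve types, so every vertex $(v,w)$ of a covering component has $\tp(v)=\tp(w)$. Conversely, if one vertex of a component has this property, then all of them do by Lemma \ref{base:types}, and both projections are coverings. The union of the covering components is therefore a covering of $P$ with fibre $X\times X$. Its components correspond to the orbits on the fibre.

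The map $\mathbf{b}^C$ preserves the span of the vertices of each type. If $\tp(v)=\tp(w)$ and $\alpha$ is readable at $v$, then $(v,w)\in C_0$ if and only if $(\alpha v,\alpha w)\in C_0$. So $\mathbf{b}^C$ comes from an endomorphism of $L(V)$, and its component at $o_P$ is $A_C$.
\end{proof}

Thus there is exactly one covering component if and only if $d=1$. The orbit matrices $A_C$ form a basis of $\End_{KG}(K[X])$, and each row and column of $A_C$ has sum $\deg(C)$.

\begin{Definition}
Let $\delta(V)\geq0$ be the greatest common divisor of all entries of the integer matrices $(A_C-\deg(C)I)^d$, where $C$ runs through the covering components. It is $0$ if all these matrices vanish.
\end{Definition}

\begin{proof}[Proof of Theorem \ref{intro:criterion}]
$(i)\Leftrightarrow(ii)$: This follows from Theorem \ref{intro:decomposition}.

$(iii)\Leftrightarrow(iv)$: By Lemma \ref{abs:orbits}, condition $(iii)$ says that each matrix $N_C=A_C-\deg(C)I$ is nilpotent over $K$. This means $N_C^d=0$ over $K$.

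$(ii)\Leftrightarrow(iii)$: The algebra $E=\End_{KG}(K[X])$ acts on the sum of all elements of $X$ through the homomorphism $E\to K$, $A_C\mapsto\deg(C)$. Its kernel $J$ is spanned by the $N_C$, and $E$ is local if and only if $J$ is nilpotent. In that case each $N_C$ is nilpotent.

For the converse we use Wedderburn's trace argument. Assume that each $N_C$ is nilpotent but $J$ is not. We may extend scalars and take $K$ algebraically closed. Then $J$ acts non-trivially on some simple $E$-module $S$. The map $E\to\End_K(S)$ is onto and $J$ is an ideal, so $J$ maps onto $\End_K(S)$. This is impossible, because the image of $J$ is spanned by matrices of trace $0$.

It remains to prove the last two statements. If $d=1$, then $\delta(V)=0$ by definition. If $d>1$ and $d\neq0$ in $K$, then the sum of all elements of $X$ spans a complement to the submodule of vectors with coefficient sum $0$. So $K[X]$ is decomposable and $\delta(V)\neq0$ in $K$. Now take $K=\bQ$, and $K=\bF_p$ for $p\nmid d$.
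\end{proof}

\begin{Corollary}\label{abs:primitive}
An indecomposable representation $V$ is absolutely indecomposable if and only if $\Gamma_V$ is primitive. If $\Gamma_V$ has $m\geq2$ arrows, this can be decided in time $O(m\log m)$.
\end{Corollary}
\begin{proof}
The first claim is immediate from Theorem \ref{intro:criterion}. As in \cite{SW}, view $\Gamma_V$ as a deterministic automaton with $2m$ transitions $v\mapsto xv$ and with all states accepting. At each vertex some letter is readable, and it determines the colour. So two vertices have the same type exactly when they accept the same language. The algorithm of Valmari and Lehtinen \cite{VL} computes this partition for an automaton with $n$ states and $k$ defined transitions in time $O(k\log n)$. Here $n\leq m+1$.
\end{proof}

When $d>1$, we call a prime $p$ \textit{exceptional} for $V$ if it divides $\delta(V)$. These are the characteristics in which $V$ stays indecomposable.

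\begin{Proposition}
If $d>1$ is a power of a prime $p$, then $p$ is the only exceptional prime. Every finite set of primes is the set of exceptional primes of some nilpotent representation of $\bL_2$.
\end{Proposition}
\begin{proof}
If $d$ is a power of $p$, then a Sylow $p$-subgroup of $G$ is transitive on $X$. Its fixed vectors in $K[X]$ form a line. In characteristic $p$ every non-zero summand contains a non-zero fixed vector, so $K[X]$ is indecomposable. No other prime divides $d$.

For the second claim we use Example \ref{base:example}. Given a non-empty finite set of primes, let $d$ be their product and let $\sigma,\tau$ generate the symmetric group $S_d$. There is one covering component $C$ besides the diagonal. Its matrix $N_C$ is the all-ones matrix minus $dI$. It is non-zero over every field and satisfies $N_C^2=-dN_C$. So it is nilpotent exactly when $d=0$ in $K$. For the empty set let $\sigma=\tau$ be a $6$-cycle. Then $K[X]\cong K[z]/(z^6-1)$ is always decomposable, since $z^6-1$ is divisible by $z-1$ and is never a power of it.
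\end{proof}

\begin{Example}
The three-dimensional representation in \cite[Example 5.4]{Kleinau} has base $\bL_2$ and monodromy group $S_3$. It is indecomposable in characteristic $3$. In every other characteristic it has two indecomposable summands, of dimensions $1$ and $2$.
\end{Example}

We now count. For $\mathbf{n}\in\bN^{Q_0}$ and $\mathbf{r}\in\bN^{Q_1}$, let $A(\mathbf{n},\mathbf{r})$ be the number of isomorphism classes of absolutely indecomposable representations over $\bF_1$ with $n_i$ vertices of colour $i$ and $r_\alpha$ arrows of colour $\alpha$. We write $|\cdot|$ for the sum of the entries. The next formula determines these numbers by induction on $|\mathbf{n}|$.

\begin{Theorem}\label{abs:count}
As formal power series in variables $z_i$ and $y_\alpha$ we have
\[\sum_{\mathbf{n},\mathbf{r}}\frac{\prod_\alpha\binom{n_{s(\alpha)}}{r_\alpha}\binom{n_{t(\alpha)}}{r_\alpha}r_\alpha!}{\prod_i n_i!}\,z^{\mathbf{n}}y^{\mathbf{r}}
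=\prod_{\mathbf{n}\neq0,\,\mathbf{r}}\Big(\sum_{d\geq0}(d!)^{|\mathbf{r}|-|\mathbf{n}|}z^{d\mathbf{n}}y^{d\mathbf{r}}\Big)^{A(\mathbf{n},\mathbf{r})}.\]
\end{Theorem}
\begin{proof}
The numerator on the left counts the representations on fixed pointed sets. By the orbit-stabiliser theorem, the left side counts isomorphism classes of all $V$ with weight $1/|\Aut V|$.

By Proposition \ref{base:base}, $\Gamma_V$ is a disjoint union of coverings of the primitive windings $P$, one for each $P$ and almost all empty. Every such family of coverings occurs. Isomorphisms preserve types, so they are families of isomorphisms of coverings. Hence the weighted count is a product over all $P$.

The coverings of $P$ of degree $d$ correspond to the orbits of $S_d^{P_0}$ on $S_d^{P_1}$, and the stabilisers are their automorphism groups. Their weighted number is therefore $(d!)^{|P_1|-|P_0|}$. Corollary \ref{abs:primitive} completes the proof.
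\end{proof}

\begin{Remark}
For $\bL_2$ the formula gives $4$ absolutely indecomposable representations of dimension $1$ and $14$ of dimension $2$. The numbers $A(\mathbf{n},\mathbf{r})$ also bound Kac's count from below. Applying Corollary \ref{hom:bands} to one-dimensional $L$, over $\bF_q$ and over its algebraic closure, gives at least $\sum_{\mathbf{r}}A(\mathbf{n},\mathbf{r})(q-1)^{|\mathbf{r}|-|\mathbf{n}|+1}$ classes of absolutely indecomposable representations over $\bF_q$ with dimension vector $\mathbf{n}$.
\end{Remark}

\section{Stable representations}
\begin{Definition}
Let $\theta\in\bR^{Q_0}$ and put $\theta(M)=\sum_i\theta_i\dim M_i$. A non-zero representation $M$ over a field or over $\bF_1$ is \textit{$\theta$-semistable} if $\theta(M)=0$ and $\theta(U)\leq0$ for all subrepresentations $U$. It is \textit{$\theta$-stable} if in addition $\theta(U)<0$ whenever $0\neq U\neq M$.
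\end{Definition}

Most subrepresentations of $V^K$ are not defined over $\bF_1$. We compare them with those that are by averaging their pivot positions over all orders of the basis. This is the Shapley value of the associated matroid.

\begin{Proposition}\label{stable:average}
Let $U$ be a subrepresentation of $V^K$. There is a function $\omega\colon(\Gamma_V)_0\to[0,1]$ with the following properties.
\begin{enumerate}
\item The values of $\omega$ on the vertices of colour $i$ sum to $\dim U_i$.
\item $\omega(v)\leq\omega(\alpha v)$ whenever $\alpha$ is readable at $v$.
\item If $\omega$ is constant, then $U$ is closed under the transposes of the $V_\alpha$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $<$ be a total order on $(\Gamma_V)_0$. Call a vertex $v$ of colour $i$ a \textit{pivot} for $<$ if it is the smallest vertex with non-zero coefficient in some vector of $U_i$. By Gaussian elimination there are $\dim U_i$ pivots of colour $i$. Let $\omega(v)$ be the proportion of orders for which $v$ is a pivot. Then (i) holds.

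Fix $\alpha\colon i\to j$. Let $D$ be the set of vertices at which $\alpha$ is readable and put $R=\alpha D$. Extend $\alpha\colon D\to R$ to a permutation of $(\Gamma_V)_0$, and let $<'$ be the order obtained by transporting $<$ along it. If $\eta\in U_i$ shows that $v\in D$ is a pivot for $<$, then $V_\alpha(\eta)\in U_j$ shows that $\alpha v$ is a pivot for $<'$. Passing from $<$ to $<'$ is a bijection on orders, so (ii) follows.

Suppose that $\omega$ is constant. Then for every order, $v\in D$ is a pivot for $<$ if and only if $\alpha v$ is a pivot for $<'$. Write $K^D$ for the span of $D$ and $\pr_D$ for the coordinate projection onto it. The number of pivots in $D$ is $\dim(U_i\cap K^D)$ if $D$ is a final segment of the order, and $\dim\pr_DU_i$ if $D$ is an initial segment. The same holds for $R$. Hence
\[\dim(U_i\cap K^D)=\dim(U_j\cap K^R),\qquad\dim\pr_DU_i=\dim\pr_RU_j.\]
It follows that all maps in the chain of injections
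\[U_i\cap K^D\subset\pr_DU_i\xrightarrow{\ V_\alpha\ }U_j\cap K^R\subset\pr_RU_j\]
are bijective. The transpose of $V_\alpha$ is $\pr_R$ followed by the inverse of $V_\alpha\colon K^D\to K^R$. So it maps $U_j$ into $U_i$.
\end{proof}

For $0\leq t<1$ the vertices with $\omega(v)>t$ form a subrepresentation $W_t$ of $V$ by (ii). By (i) we have
\begin{equation}\label{stable:integral}
\udim U=\int_0^1\udim W_t\,dt.
\end{equation}
In particular, the dimension vectors of the subrepresentations of $V^K$ and of $V$ have the same convex hull.

\begin{proof}[Proof of Theorem \ref{intro:stable}]
Subrepresentations of $V$ extend to subrepresentations of $V^K$. So semistability and stability pass from $V^K$ to $V$. By \eqref{stable:integral}, semistability also passes from $V$ to $V^K$.

Suppose that $V^K$ is stable. Then $V$ is stable, and hence indecomposable. For each type take the sum of all vertices of that type. These sums span a subrepresentation of $V^K$ with dimension vector $\frac1d\udim V$, on which $\theta$ vanishes. Hence $d=1$ and $V$ is absolutely indecomposable.

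Conversely, let $V$ be stable and absolutely indecomposable, and let $U\subset V^K$ satisfy $\theta(U)=0$. If $\omega$ were not constant, then $W_t$ would be proper and non-zero on an interval of positive length, and \eqref{stable:integral} would give $\theta(U)<0$. So $\omega$ is constant, and $U$ is closed under all letters, with $\alpha^-$ acting as the transpose of $V_\alpha$.

Applying a word $u$ and then its transpose gives the projection onto the span of the vertices at which $u$ is readable. So $U$ is closed under these projections, as well as under the projections onto the colours. Since $\Gamma_V$ is primitive, these coordinate projections separate the vertices. The unital algebra they generate therefore contains the projection onto each single vertex. Thus $U=W^K$ for a subrepresentation $W$ of $V$ with $\theta(W)=0$. Stability of $V$ gives $U=0$ or $U=V^K$.
\end{proof}

Taking $\theta=0$ gives the following.

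\begin{Corollary}
Over any field, $V^K$ is simple if and only if $\Gamma_V$ is strongly connected and primitive.
\end{Corollary}

\section{Representations with finite nice length}
Jun and Sistko \cite{JS2} use the following notion to compute Euler characteristics of quiver Grassmannians. For a function $\partial$ on the vertices of a quiver we write $\nabla\partial(a)=\partial(t(a))-\partial(s(a))$.

\begin{Definition}
A sequence $\partial_0,\dots,\partial_n\colon(\Gamma_V)_0\to\bZ$ is \textit{nice} if the following holds for each $k$. Whenever two arrows $a,b$ have the same colour, and $\partial_0,\dots,\partial_{k-1}$ agree on their sources and on their targets, we have $\nabla\partial_k(a)=\nabla\partial_k(b)$. The representation $V$ has \textit{finite nice length} if some nice sequence separates all vertices.
\end{Definition}

\begin{Definition}
A \textit{folding} is a morphism $q\colon\Gamma\to\Gamma'$ of quivers over $Q$ between windings that is surjective on vertices and arrows. It is \textit{dense} if $q^*\colon H^1(\Gamma',\bQ)\to H^1(\Gamma,\bQ)$ is injective.
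\end{Definition}

The refinement step in the next proof is the one behind the universal gradings of \cite{JS2}. It is a rational analogue of the computation of pro-$p$ closures by Margolis, Sapir and Weil \cite{MSW}.

\begin{Theorem}\label{nice:theorem}
An indecomposable representation $V$ has finite nice length if and only if every dense folding of $\Gamma_V$ is an isomorphism.
\end{Theorem}
\begin{proof}
Let $q\colon\Gamma_V\to\Gamma'$ be a dense folding and let $(\partial_k)$ be a nice sequence. We show by induction that each $\partial_k$ is constant on the fibres of $q$. If this holds for the earlier functions, then niceness gives $\nabla\partial_k=q^*\eta$ for a function $\eta$ on the arrows of $\Gamma'$. By density $\eta=\nabla g$ for some $g\colon\Gamma'_0\to\bQ$. Since $\Gamma_V$ is connected, $\partial_k-g\circ q$ is constant, which completes the induction. So if $V$ has finite nice length, then $q$ is injective on vertices. As $\Gamma_V$ is a winding, $q$ is then an isomorphism.

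Conversely, assume that every dense folding is an isomorphism. A nice sequence partitions the vertices according to their colours and the values of all $\partial_k$. Choose a sequence with the largest number of classes. Let $\Gamma'$ have these classes as vertices and the triples $(c(a),[s(a)],[t(a)])$ as arrows. Suppose that two arrows of $\Gamma_V$ have the same colour and their sources lie in one class. Then induction on $k$ and niceness show that each $\partial_k$ agrees on their targets. The same holds with sources and targets exchanged. Hence $\Gamma'$ is a winding and the projection $q$ is a folding.

Suppose that $q$ is not dense. After clearing denominators we find integer valued functions $\eta$ on $\Gamma'_1$ and $\partial$ on $(\Gamma_V)_0$ such that $q^*\eta=\nabla\partial$ and $\eta$ is not a coboundary. Appending $\partial$ gives another nice sequence. By maximality $\partial=g\circ q$ for some $g$. Since $q$ is surjective on arrows, $\eta=\nabla g$, a contradiction.

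So $q$ is an isomorphism, and the sequence separates vertices of equal colour. Appending an injective function of the colour keeps it nice and separates all vertices.
\end{proof}

A finite surjective covering is dense, by the transfer map. Applied to the covering of the base, the theorem and Corollary \ref{abs:primitive} recover \cite[Theorem 1.2]{Kleinau}. They also show exactly how the two notions differ. Absolute indecomposability excludes proper foldings that are coverings, while finite nice length excludes all proper dense foldings.

\begin{thebibliography}{MSW01}
\bibitem[BR87]{BR} M.~C.~R. Butler and C.~M. Ringel, \textit{Auslander-Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.
\bibitem[CB89]{CB} W.~W. Crawley-Boevey, \textit{Maps between representations of zero-relation algebras}, J. Algebra 126 (1989), 259--263.
\bibitem[GP68]{GP} I.~M. Gelfand and V.~A. Ponomarev, \textit{Indecomposable representations of the Lorentz group}, Russian Math. Surveys 23 (1968), no.~2, 1--58.
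\bibitem[Hua00]{Hua} J. Hua, \textit{Counting representations of quivers over finite fields}, J. Algebra 226 (2000), 1011--1033.
\bibitem[JS20]{JS1} J. Jun and A. Sistko, \textit{On quiver representations over $\bF_1$}, arXiv:2008.11304.
\bibitem[JS24]{JS2} J. Jun and A. Sistko, \textit{Coefficient quivers, $\bF_1$-representations, and Euler characteristics of quiver Grassmannians}, Nagoya Math. J. 255 (2024), 561--617.
\bibitem[Kin94]{King} A.~D. King, \textit{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994), 515--530.
\bibitem[Kle25]{Kleinau} M. Kleinau, \textit{Scalar extensions of quiver representations over $\bF_1$}, Algebr. Represent. Theory (2025), doi:10.1007/s10468-025-10326-9, arXiv:2403.04597.
\bibitem[Kra91]{Krause} H. Krause, \textit{Maps between tree and band modules}, J. Algebra 137 (1991), 186--194.
\bibitem[MSW01]{MSW} S. Margolis, M. Sapir and P. Weil, \textit{Closed subgroups in pro-$\mathbf{V}$ topologies and the extension problem for inverse automata}, Internat. J. Algebra Comput. 11 (2001), 405--445.
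\bibitem[SW08]{SW} P. Silva and P. Weil, \textit{On finite-index extensions of subgroups of free groups}, arXiv:0808.2381.
\bibitem[Ste08]{Steinberg} B. Steinberg, \textit{M\"obius functions and semigroup representation theory II: character formulas and multiplicities}, Adv. Math. 217 (2008), 1521--1557.
\bibitem[Szc10]{Szczesny} M. Szczesny, \textit{Representations of quivers over $\bF_1$}, arXiv:1006.0912.
\bibitem[VL08]{VL} A. Valmari and P. Lehtinen, \textit{Efficient minimization of DFAs with partial transition functions}, STACS 2008, 645--656.
\end{thebibliography}

\end{document}
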